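\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\E{\mathbb{E}}
\def\U{\mathrm{U}}\def\Pf{\mathrm{Pf}}
\def\tt{\mathfrak{t}}\def\G{\mathcal{G}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}

\title{\bf Finite free convolutions on compact Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite free convolution adds two Hermitian spectra by a polynomial formula and returns a real spectrum. Lacroix and Zuber asked whether any other family of invariants does so, and proposed to extend their study to other compact groups. We prove that $\mathfrak u(N)$ carries no other homogeneous polynomial operation with neutral element $0$ that preserves real spectra, and we find all the families of invariants that produce it. We then show that $\mathfrak{so}(2n)$ carries exactly one such operation. It is a new convolution, for which the Pfaffian is additive and the characteristic polynomial is the average of that of a randomly weighted cycle. Its reality is an analogue of Walsh's theorem and rests on an inequality for averaged transfer matrices. For $\mathfrak{so}(2n+1)$ and $\mathfrak{sp}(n)$, every associative operation belongs to the rectangular family. Together with constructions for $G_2$ and $F_4$, this provides a finite free convolution on every compact Lie algebra with no factor of type $E$.

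\medskip
\noindent{\it Keywords}: Finite free convolution, Horn's problem, Weyl groups, stable polynomials\\
\noindent{\it Mathematics Subject Classification}: 46L54, 26C10, 15A42, 17B20, 60B20
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Adding spectra at finite size}

Let $A$ and $B$ be Hermitian $N\times N$ matrices with spectra $a,b\in\R^N$. The spectrum of $A+UBU^\dagger$ depends on $U\in\U(N)$ and fills the Horn polytope. As $N\to\infty$ it concentrates on the free convolution. At finite $N$, Marcus, Spielman and Srivastava \cite{MSS} single out a point $c=a\boxplus_N b$ by averaging the elementary symmetric polynomials:
\begin{equation}\label{MSS}
e_k(c)=\int_{\U(N)}\! DU\, e_k(A+UBU^\dagger)=\sum_{i+j=k}\gamma^N_{ij}\,e_i(a)\,e_j(b)\,,\qquad
\gamma^N_{ij}=\frac{(N-i)!\,(N-j)!}{N!\,(N-i-j)!}\,.
\end{equation}
These equations only define $c$ as a list of complex numbers. That $c$ is real is a theorem of Walsh \cite{Walsh}, and finite free probability is built on it.

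Any other generators $f_1,\dots,f_N$ of the invariant polynomials give a competing rule,
\begin{equation}\label{recipe}
f_k(c)=\int_{\U(N)} DU\, f_k(A+UBU^\dagger)\,,\qquad k=1,\dots,N\,.
\end{equation}
Lacroix and Zuber \cite[Section 7.1]{LZ} tried the precursors $K_k$ of the free cumulants \cite{CC}, which are additive under this average, and found that $c$ need not be real. They asked whether the $e_k$ are the only invariants giving a real spectrum that obeys Horn's inequalities. They also suggested studying orbit averages for other compact groups \cite[Section 7.2]{LZ}.

We address both uniqueness and existence, for all polynomial rules and not only for averages. This freedom matters for $\mathrm{SO}(2n)$, the one classical series for which no convolution was available. There the determinant is the square of the Pfaffian, a relation that averaging destroys.

\subsection{Main results and plan}

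Let $\mathfrak g$ be a compact Lie algebra with Cartan subalgebra $\tt$ and Weyl group $W$. Its adjoint orbits are labelled by the points of $\tt/W$, which we call (real) spectra.

\begin{definition}\label{def}
A \emph{convolution} on $\mathfrak g$ is a binary operation $\circ$ on $\tt/W$ such that $a\circ 0=0\circ a=a$ and such that, for every $W$-invariant form $f$ of degree $d$, the function $f(a\circ b)$ is a form of degree $d$ on $\tt\times\tt$.
\end{definition}

\begin{remark}\label{rem:def}
The substance of the definition is that $a\circ b$ is real. We assume neither commutativity nor associativity, nor any linearity in the characteristic polynomials. For homogeneous generators, the rule \eqref{recipe} is a convolution exactly when $c$ is always real. For arbitrary generators it is a convolution as soon as $c$ always obeys Horn's inequalities. Indeed, the polynomial $f(c)$ is then bounded by a multiple of $(|a|+|b|)^d$ on all of $\tt\times\tt$, hence homogeneous.
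\end{remark}

For the orthogonal and symplectic algebras of rank $n$ we have $\tt=\R^n$, and we put $E_k(a)=e_k(a_1^2,\dots,a_n^2)$ and $\Pf(a)=a_1\cdots a_n$. We extend the coefficients of \eqref{MSS} to real $m$ by $\gamma^m_{ij}=(m)_{i+j}/\big((m)_i(m)_j\big)$, where $(m)_i$ is the falling factorial, with $\gamma^m_{i0}=\gamma^m_{0j}=1$ and $\gamma^\infty_{ij}=1$.

\begin{theorem}\label{main}
Let $N\ge1$ and $n\geq 2$.
\begin{enumerate}
\item The only convolution on $\mathfrak u(N)$ is $\boxplus_N$.
\item The rule \eqref{recipe} is a convolution if and only if every $f_k$ is a linear combination of the polynomials $e_1^{\,j}e_l$, with $j,l\ge0$. In particular, for every $N\geq4$ the precursors fail to preserve real spectra.
\item For all $a,b\in\R^n$, the equations
\begin{equation}\label{D}
\Pf(c)=\Pf(a)+\Pf(b)\,,\qquad E_k(c)=\sum_{i+j=k}\gamma^{n}_{ij}\,\gamma^{n-1}_{ij}\,E_i(a)\,E_j(b)\quad(1\le k<n)
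\end{equation}
have a real solution $c$. They define a commutative and associative convolution on $\mathfrak{so}(2n)$.
\item This is the only convolution on $\mathfrak{so}(2n)$.
\item Every associative convolution on $\mathfrak{so}(2n+1)$ or $\mathfrak{sp}(n)$ has the form
\begin{equation}\label{B}
E_k(c)=\sum_{i+j=k}\gamma^{n}_{ij}\,\gamma^{m}_{ij}\,E_i(a)\,E_j(b)\qquad(1\le k\le n)
\end{equation}
for some $m\in[n-1,\infty]$. The endpoint $m=n-1$ is attained.
\item Every compact Lie algebra with no simple factor of type $E_6$, $E_7$ or $E_8$ carries a commutative and associative convolution.
\end{enumerate}
\end{theorem}

Points 1 and 2 answer the question of Lacroix and Zuber and are proven in Section \ref{sec:A}. Point 3 is the central result. It is proven in Section \ref{sec:D}, together with point 4. Points 5 and 6 are the subject of Section \ref{sec:BFG}, where the main task is the construction for $F_4$. We do not settle type $E$; Section \ref{sec:disc} lists what remains open.

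\subsection{Relation to earlier work}

\begin{itemize}
\item The convolution $\boxplus_N$ and its cumulants are studied in \cite{MSS,AP}. Gorin and Marcus \cite{GoM} showed that it is also the $\beta\to\infty$ limit of the addition of $\beta$-random matrices. We know of no earlier uniqueness statement.
\item The operation \eqref{B} is the rectangular convolution. It preserves real spectra for $m=n$ by \cite{MSS}, and for integers $m\geq n$ by Gribinski and Marcus \cite{GM}. Our point 3 lies below this range, at $m=n-1$. It is also stronger than the reality of \eqref{B} at that value, where $E_n(c)=\Pf(a)^2+\Pf(b)^2$: we allow the extra term $\pm2\Pf(a)\Pf(b)$, and the factor $2$ cannot be increased. The use of the stable polynomial $p(zw)$ in Section \ref{sec:ray} is in the spirit of \cite{MSS}.
\item That hyperbolic polynomials obey Horn's inequalities, by the theorem of Helton and Vinnikov, was observed by Gurvits \cite{Gu}. Leake and Ryder \cite{LR} applied this to $\boxplus_N$. Lemma \ref{lem:HV} below is their argument, applied to an unknown convolution.
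\item Mundo \cite{Mu} discusses the finite free heat flow and analogues of finite free probability for other root systems, in connection with Dunkl processes. We have not found the convolution \eqref{D}, or one for $F_4$, in the literature.
\end{itemize}

\subsection{Notations and tools}

\paragraph{Polarisation.} Let $\bu=(u_1,\dots,u_L)$ be a list and $F$ a polynomial of degree at most $L$ in $u$. Its \emph{polarisation} $[F]$ is obtained by the substitution $u^i\mapsto e_i(\bu)/\binom Li$. It is the only symmetric multi-affine polynomial in $\bu$ that reduces to $F$ on constant lists. When $F$ also depends on $v$, the bracket includes the same substitution at a second list $\bv$. If $\deg_uF<L$, then $[F]$ is unchanged when $\bu$ is replaced by the roots of the derivative of $\prod_i(t-u_i)$. By Rolle's theorem, a non-negative list can thus be shortened to any length that is at least the degree.

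\paragraph{Vanishing on coordinate subspaces.} A polynomial that vanishes on a coordinate subspace contains no monomial in the coordinates of that subspace alone. In particular, a form of degree $k$ that vanishes whenever fewer than $k$ variables are non-zero is multi-affine.

\paragraph{The Helton--Vinnikov theorem \cite{HV,LPR}.} Let $P(x,\lambda,\mu)$ be a real form of degree $d$, monic of degree $d$ in $x$, whose roots in $x$ are real for all real $\lambda,\mu$. Then $P=\det(x-\lambda A-\mu B)$ for some real symmetric $d\times d$ matrices $A$ and $B$.

\paragraph{Stable polynomials.} A polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. On polynomials of bidegree at most $(p,q)$ in $(z,w)$, define a bilinear product by
\begin{equation}\label{box2}
z^{p-i}w^{q-i'}\boxplus z^{p-j}w^{q-j'}=\gamma^p_{ij}\,\gamma^q_{i'j'}\;z^{p-i-j}w^{q-i'-j'}\,,
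\end{equation}
the right-hand side being zero if an exponent is negative. If $f$ and $g$ are stable, then $f\boxplus g$ is stable or zero. This follows from the symbol theorem of Borcea and Br\"and\'en \cite{BB}, since the symbol of $f\mapsto f\boxplus g$ is $g(z+z',w+w')$. We also use the \emph{Rayleigh inequality} \cite{Br}: if $H_0+H_1\xi+H_2\eta+H_3\xi\eta$ is stable, where the $H_i$ are real polynomials in $(z,w)$, then $H_1H_2-H_0H_3\geq0$ for all real $z,w$.

\section{Rigidity for the unitary group}\label{sec:A}

\subsection{A matrix model for an arbitrary convolution}

\begin{lemma}\label{lem:HV}
Let $\circ$ be a convolution and $\Lambda$ a finite $W$-stable list of linear forms on $\tt$. For all $a,b\in\tt$ there are real symmetric matrices $A,B$ such that, for all real $\lambda,\mu$, the eigenvalues of $\lambda A+\mu B$ are the values of $\Lambda$ at $(\lambda a)\circ(\mu b)$.
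\end{lemma}

\begin{proof}
By Definition \ref{def}, $\prod_{\ell\in\Lambda}\big(x-\ell((\lambda a)\circ(\mu b))\big)$ is a form in $(x,\lambda,\mu)$ with real roots in $x$. Apply the Helton--Vinnikov theorem.
\end{proof}

The eigenvalues of $A$ and $B$ are the values of $\Lambda$ at $a$ and $b$. We take $\Lambda=(a_i)$ for $\mathfrak u(N)$ and $\Lambda=(\pm a_i)$ for the other classical algebras. Since the rank is subadditive, we obtain in all these cases:
\begin{equation}\label{rank}
\text{$a\circ b$ has at most as many non-zero coordinates as $a$ and $b$ together.}
\end{equation}

\begin{proof}[Proof of point 1]
By \eqref{rank}, the form $e_k(a\circ b)$ vanishes when fewer than $k$ of its $2N$ variables are non-zero. It is therefore multi-affine. Being symmetric in $a$ and in $b$, it is determined by its values at $a=(\lambda,\dots,\lambda)$ and $b=(\mu,\dots,\mu)$. There the matrices of Lemma \ref{lem:HV} are scalar, so $e_k(a\circ b)=\binom Nk(\lambda+\mu)^k$. The polarisation of this form is \eqref{MSS}.
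\end{proof}

\subsection{Which invariants may be averaged}

By point 1, the rule \eqref{recipe} is a convolution if and only if each $f_k$ has the property below.

\begin{proposition}
An invariant polynomial $f$ satisfies $\int DU f(A+UBU^\dagger)=f(a\boxplus_Nb)$ for all $a,b$ if and only if it is a linear combination of the $e_1^{\,j}e_l$.
\end{proposition}

\begin{proof}
The condition is sufficient by \eqref{MSS}, because the trace of $A+UBU^\dagger$ does not depend on $U$. For the converse, subtract such a combination from $f$. We may then suppose that $f$ is a non-zero combination of products $e_\mu=\prod_ie_{\mu_i}$ in which every partition $\mu$ has at least two parts larger than $1$.

Take $a=(a_1,\dots,a_{N-1},0)$ and $b=(b_1,0,\dots,0)$. Then
\[
e_k(A+UBU^\dagger)=e_k(a)+b_1\sum_{i=1}^N D_i\,e_{k-1}(a\setminus a_i)\,,
\]
where $D_i=|U_{i1}|^2$ is uniformly distributed on the simplex. Replacing $D_i$ by its mean gives $e_k(a\boxplus_Nb)$. Order the monomials lexicographically, with $b_1\succ a_1\succ a_2\succ\cdots$. The leading term of the last display is $S_k\,b_1a_1\cdots a_{k-1}$, with $S_k=D_k+\dots+D_N$. Different products $e_\mu$ thus have different leading monomials. For the one in $f$ whose leading monomial is largest, the assumed identity gives
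\[
\E\prod_iS_{\mu_i}=\prod_i\E\, S_{\mu_i}\,.
\]
Now $S_k=Z_1\cdots Z_{k-1}$, where the $Z_j$ are independent with laws $\mathrm{Beta}(N-j,1)$. The identity reads $\prod_j\E Z_j^{n_j}=\prod_j(\E Z_j)^{n_j}$, where $n_j$ counts the parts of $\mu$ larger than $j$. Since $n_1\geq2$, this contradicts Jensen's inequality, which is strict for $Z_1$.
\end{proof}

It remains to test the precursors. Write $m_k=\frac1N\mathrm{Tr}A^k$. On traceless matrices, $K_4$ is proportional to $(N^2+1)m_4-(2N^2-3)m_2^2$ by \cite{LZ}, whereas an admissible invariant of degree $4$ is proportional to $e_4$, hence to $2m_4-Nm_2^2$. For $N\ge4$, proportionality would require $(N+1)(N-2)(N-3)=0$. This completes the proof of point 2.

\section{The Pfaffian convolution}\label{sec:D}

In this section $W$ acts on $\R^n$ by permutations and even sign changes, and its invariants are generated by $E_1,\dots,E_{n-1}$ and $\Pf$. We write $u_i=a_i^2$, $v_i=b_i^2$, $\alpha=\Pf(a)$ and $\beta=\Pf(b)$.

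\subsection{Chebyshev polynomials and a randomly weighted cycle}

All the polynomials that we need come from the series
\[
\G=\frac1{(1+u\epsilon)(1+v\epsilon)-t\epsilon}=\sum_{l\ge0}\frac{(t\epsilon)^l}{(1+u\epsilon)^{l+1}(1+v\epsilon)^{l+1}}\,.
\]
Let $C_m$, $P_m$, $Q_m$ be the coefficients of $\epsilon^m$ in $\G$, $(1+v\epsilon)\G$, $(1+u\epsilon)\G$. Let $C^*_m$, $P^*_m$, $Q^*_m$ be defined in the same way from $\G^2$, and let $\log\G=\sum_{m\ge1}R_m\epsilon^m/m$. These are forms of degree $m$ in $(t,u,v)$, and they vanish for $m<0$. For $l=m-i-j$, the coefficients of $t^l(-u)^i(-v)^j$ are
\begin{equation}\label{table}
\begin{aligned}
C_m&:\ \tbinom{m-j}{i}\tbinom{m-i}{j}\,, &\qquad R_m&:\ \tfrac ml\tbinom{m-1-j}{i}\tbinom{m-1-i}{j}\quad(l\ge1)\,,\\
C^*_m&:\ (l+1)\tbinom{m+1-j}{i}\tbinom{m+1-i}{j}\,, & P^*_m&:\ (l+1)\tbinom{m+1-j}{i}\tbinom{m-i}{j}\,.
\end{aligned}
\end{equation}
Exchanging $u$ and $v$ turns $P^*_m$ into $Q^*_m$, and $R_m(0,u,v)=(-u)^m+(-v)^m$. With $T_n$ the Chebyshev polynomial, we also have
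\begin{equation}\label{cheb}
R_n=2(uv)^{n/2}\,T_n\Big(\frac{t-u-v}{2\sqrt{uv}}\Big)\,,\qquad \partial_tR_n=nC_{n-1}\,,\qquad R_n=tC_{n-1}-uP_{n-1}-vQ_{n-1}\,,
\end{equation}
the last equality being Euler's relation. Dividing the coefficient of $R_n$ in \eqref{table} by $\binom ni\binom nj$ gives $\gamma^n_{ij}\gamma^{n-1}_{ij}$. Hence \eqref{D} is equivalent to
\begin{equation}\label{Dpoly}
\prod_{i=1}^n(t-c_i^2)=[R_n]+2(-1)^n\alpha\beta\,,\qquad \Pf(c)=\alpha+\beta\,.
\end{equation}
The constant term of this polynomial is $(-1)^n(\alpha+\beta)^2$. To prove that $c$ is real, we must show that all its roots lie in $[0,\infty)$.

\begin{remark}
Formula \eqref{Dpoly} has a matrix interpretation. Place the $a_i$ in random order on the odd edges of a cycle with $2n$ vertices, and the $b_i$ in an independent random order on the even edges. Orient the edges so that the two resulting skew-symmetric matrices $A,B$ have Pfaffians $\alpha,\beta$. Then $\Pf(A+B)=\alpha+\beta$, and $\det(x-\mathrm i(A+B))$ is the matching polynomial of the cycle plus $2(-1)^n\alpha\beta$. For constant weights, the matching polynomial is the trace of the $n$-th power of a $2\times2$ transfer matrix with trace $x^2-u-v$ and determinant $uv$, which is $R_n$ at $t=x^2$. Averaging over the orders polarises it. So \eqref{Dpoly} is the expected characteristic polynomial of the cycle.
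\end{remark}

\subsection{Two Rayleigh inequalities}\label{sec:ray}

\begin{lemma}\label{lem:ray}
Let $d\geq0$, and let $\bu,\bv$ be non-negative lists of length at least $d$. Then all roots of $[C_d]$ in $t$ lie in $[0,\infty)$. Moreover, for all real $t$,
\begin{align}
[P^*_d]\,[Q^*_d]-t\,[C^*_d]\,[C^*_{d-1}]&\geq0\,,\label{ray1}\\
[P^*_d]\,[vQ^*_d]-t\,[C^*_d]\,[vC^*_{d-1}]&\geq0\,,\label{ray2}
\end{align}
where in \eqref{ray2} the list $\bv$ has length at least $d+1$.
\end{lemma}

\begin{proof}
Shorten the lists to the smallest allowed lengths. The polynomials $f=\prod_i(zw-u_i)$ and $g=\prod_j(zw-v_j)$ are stable, because the products of two points of the upper half-plane are exactly the points of $\C\setminus[0,\infty)$. With $t=zw$, we have
\begin{align*}
f\boxplus g&=[C_d]\,,\\
(d+1)\,\big((w+\xi)f\big)\boxplus\big((w+\eta)g\big)&=w[C^*_d]+\xi[P^*_d]+\eta[Q^*_d]+\xi\eta\,z[C^*_{d-1}]\,,\\
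(d+1)\,\big((z+\xi)(w+\eta)f\big)\boxplus g&=t[C^*_d]-[vQ^*_d]+(\xi w+\eta z)[C^*_d]+\xi\eta[P^*_d]\,.
\end{align*}
The products are taken in bidegrees $(d,d)$, $(d,d+1)$ and $(d+1,d+1)$. In the third line $\bv$ has length $d+1$.

Both sides of each identity are symmetric and multi-affine in each list, so it is enough to check them on constant lists, by comparing \eqref{box2} with \eqref{table}. For instance, with $l=d-i-j$, the coefficient of $\xi\, t^l(-u)^i(-v)^j$ on the left of the second line is
\[
(d+1)\binom di\binom dj\gamma^d_{ij}\,\gamma^{d+1}_{i+1,j}=\frac{(d-i)!\,(d+1-j)!}{i!\,j!\,l!^2}\,,
\]
as in $P^*_d$. The other terms are checked in the same way. In the third line, the part free of $\xi,\eta$ comes out as $(d+1-u\partial_u)C_{d+1}$, which equals $tC_d^*-vQ_d^*$ by Euler's relation.

For $\xi,\eta$ in the upper half-plane, the left-hand sides are products of stable polynomials under $\boxplus$, with non-zero leading coefficient. They are therefore stable in all their variables. The first line gives the statement on the roots. The Rayleigh inequality for the second line is \eqref{ray1}. For the third line it reads
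\[
t[C_d^*]^2-\big(t[C_d^*]-[vQ_d^*]\big)[P_d^*]\ge0\,,
\]
which is \eqref{ray2} because $P^*_d=C^*_d+vC^*_{d-1}$.
\end{proof}

\subsection{A determinant that increases under averaging}

For two lists of length $n\geq1$, define
\[
I_n=[uP_{n-1}]\,[vQ_{n-1}]-t\,[C_{n-1}]\,[uvC_{n-2}]\,.
\]
This is the determinant of the averaged transfer matrix around the cycle, although we shall not need that fact. Before averaging, the determinant equals $\alpha^2\beta^2$ for every order of the weights. The key point is that averaging can only increase it.

\begin{proposition}\label{prop:det}
For non-negative lists and $t\ge0$, we have $I_n\geq\prod_iu_i\prod_jv_j$.
\end{proposition}

The proof removes one weight at a time, using the following identity. A subscript $i$ on a bracket means that $u_i$ has been deleted from the list, and a subscript $ij$ that $u_i$ and $u_j$ have been deleted.

\begin{lemma}\label{lem:expose}
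Let $\bu$ have length $n=m+1\geq2$, and let $F,G$ have degree at most $m$ in $u$. Then
\[
[uF]\,[G]=\frac1n\sum_iu_i\,[F]_i\,[G]_i+\frac1{n^2m^2}\sum_{i<j}(u_i-u_j)^2\,[(m-u\partial_u)F]_{ij}\,[\partial_uG]_{ij}\,.
\]
\end{lemma}

\begin{proof}
One checks on monomials that
\[
[uF]=\frac1n\sum_iu_i[F]_i\,,\qquad [G]=\frac1n\sum_i[G]_i\,,\qquad m[F]_i=[(m-u\partial_u)F]_{ij}+u_j[\partial_uF]_{ij}\,.
\]
Put $x_i=u_i[F]_i$ and $y_i=[G]_i$. The last formula gives
\[
m(x_i-x_j)=(u_i-u_j)[(m-u\partial_u)F]_{ij}\,,\qquad m(y_i-y_j)=-(u_i-u_j)[\partial_uG]_{ij}\,.
\]
Insert these in $\sum_ix_i\sum_iy_i=n\sum_ix_iy_i-\sum_{i<j}(x_i-x_j)(y_i-y_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
We have $I_1=u_1v_1$. Let $n=m+1\geq2$. The operator $\epsilon\partial_\epsilon-u\partial_u$ acts as $m-u\partial_u$ on the coefficient of $\epsilon^m$. Applying it to $(1+v\epsilon)\G$ and $\epsilon\G$, and applying $\partial_u$ to $(1+u\epsilon)\G$ and $\G$, we find
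\begin{equation}\label{der}
\begin{aligned}
(m-u\partial_u)P_m&=tC^*_{m-1}\,,&\qquad \partial_uQ_m&=-tC^*_{m-2}\,,\\
(m-u\partial_u)C_{m-1}&=Q^*_{m-1}\,,& \partial_uC_m&=-P^*_{m-1}\,.
\end{aligned}
\end{equation}
The same identities hold with $u\leftrightarrow v$, $P\leftrightarrow Q$ and $P^*\leftrightarrow Q^*$.

\emph{Removing a weight $u_i$.} Apply Lemma \ref{lem:expose} to the two products in $I_n$, with $(F,G)=(P_m,vQ_m)$ and $(F,G)=(vC_{m-1},C_m)$. By \eqref{der}, the total coefficient of $(u_i-u_j)^2/(nm)^2$ is $t$ times the left-hand side of \eqref{ray2}, with $d=m-1$. It is non-negative. Thus
\[
I_n\geq\frac1n\sum_iu_i\,I'(\bu\setminus u_i,\bv)\,,\qquad I'=[P_m]\,[vQ_m]-t\,[C_m]\,[vC_{m-1}]\,.
\]

\emph{Removing a weight $v_j$.} Apply the lemma in the variable $v$ to the two products in $I'$, with $(F,G)=(Q_m,P_m)$ and $(F,G)=(C_{m-1},C_m)$. The coefficient of $(v_i-v_j)^2/(nm)^2$ is now $t$ times the left-hand side of \eqref{ray1}, again with $d=m-1$. Thus
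\[
I_n\geq\frac1{n^2}\sum_{i,j}u_iv_j\,I''(\bu\setminus u_i,\bv\setminus v_j)\,,\qquad I''=[P_m]\,[Q_m]-t\,[C_m]\,[C_{m-1}]\,.
\]

\emph{Closing the recursion.} For lists of length $m$, put $X=[uP_{m-1}]$, $Y=[vQ_{m-1}]$, $Z=t[C_{m-1}]$ and $V=[uvC_{m-2}]$. The recurrence $C_m=(t-u-v)C_{m-1}-uvC_{m-2}$ gives
\[
[P_m]=Z-X\,,\qquad[Q_m]=Z-Y\,,\qquad[C_m]=Z-X-Y+V\,.
\]
Hence $I''=XY-ZV=I_{n-1}$, and the proposition follows by induction.
\end{proof}

\subsection{Reality of the spectrum}

\begin{proposition}\label{prop:real}
For non-negative lists of length $n\geq2$ and real $\theta$ with $|\theta|\leq2|\alpha\beta|$, all roots of $[R_n]+\theta$ lie in $[0,\infty)$.
\end{proposition}

\begin{proof}
By continuity we may take all $u_i,v_j>0$ and $|\theta|<2|\alpha\beta|$. By \eqref{cheb} and Lemma \ref{lem:ray}, the critical points $t_1\geq\dots\geq t_{n-1}$ of $[R_n]$ are real and non-negative. At such a point $[C_{n-1}]=0$. With $X=[uP_{n-1}]$ and $Y=[vQ_{n-1}]$, equation \eqref{cheb} and Proposition \ref{prop:det} then give
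\[
[R_n]=-X-Y\,,\qquad XY=I_n\geq\alpha^2\beta^2\,.
\]
So $|[R_n](t_l)|\geq2|\alpha\beta|>0$. The value $[R_n](t_l)$ is a continuous function of $(\bu,\bv)\in(0,\infty)^{2n}$, and hence has constant sign. When all $u_i$ and $v_j$ equal $1$, it is $2(-1)^l$ by \eqref{cheb}. Therefore
\[
(-1)^l\,[R_n](t_l)\geq2|\alpha\beta|\,,\qquad(-1)^n\,[R_n](0)=\alpha^2+\beta^2\geq2|\alpha\beta|\,.
\]
The monic polynomial $[R_n]+\theta$ thus alternates in sign at $+\infty,t_1,\dots,t_{n-1},0$, and it has $n$ positive roots.
\end{proof}

Take $\theta=2(-1)^n\alpha\beta$. The roots of \eqref{Dpoly} are then squares of real numbers $c_i$, whose signs can be chosen so that $\Pf(c)=\alpha+\beta$. Moreover, \eqref{D} says that the Pfaffian and the coefficients of $y,\dots,y^{n-1}$ in
\[
\log\sum_{k=0}^{n-1}\frac{E_k\,y^k}{(n)_k\,(n-1)_k}
\]
are additive. These $n$ invariants generate all the others, and they are the cumulants of our convolution. Commutativity and associativity follow, which proves point 3. For constant lists, \eqref{cheb} shows that the bound on $\theta$ is sharp.

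\subsection{Uniqueness}

Let $\circ$ be any convolution on $\mathfrak{so}(2n)$. Put $c=a\circ b$ and $r(t)=\prod_i(t-c_i^2)$. We determine $c$ in four steps.

\paragraph{The Pfaffian.} By \eqref{rank}, the form $\Pf(c)$ is multi-affine. By invariance under even sign changes, each of its monomials contains all of the $a_i$ or none, and likewise for the $b_i$. Since $0$ is neutral, $\Pf(c)=\alpha+\beta$. Invariance under $W\times W$ and the value $r(0)=(-1)^n(\alpha+\beta)^2$ now give
\[
r=r_0+\alpha\,r_1+\beta\,r_2+2(-1)^n\alpha\beta\,.
\]
Here $r_0,r_1,r_2$ are forms in $(t,\bu,\bv)$, symmetric in each list. The form $r_0$ has degree $n$. The forms $r_1,r_2$ vanish at $t=0$; they have degree $n/2$ if $n$ is even and are zero if $n$ is odd.

\paragraph{The terms $r_1$ and $r_2$ vanish.} Let $0\le\rho<n/2$. Suppose that $b$ has at most $\rho$ non-zero coordinates and that $2\rho+1$ of the $u_i$ equal $t>0$. In Lemma \ref{lem:HV}, the matrix $A$ has the eigenvalue $\sqrt t$ with multiplicity at least $2\rho+1$, while $B$ has rank at most $2\rho$. So $\sqrt t$ is an eigenvalue of $A+B$, that is $r(t)=0$. This holds for both signs of $\alpha$, and $\beta=0$. Hence $r_1=0$ on an open subset of the linear subspace defined by these conditions, and so on the whole subspace.

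In the coordinates $t$, $u_i-t$, $v_j$, these are coordinate subspaces. A monomial of $r_1$ involving exactly $\rho<n/2$ of the $v_j$ must therefore involve at least $n-2\rho$ of the $u_i-t$. Its degree would be at least $n-\rho>n/2$, which is impossible. So every monomial involves $n/2$ of the $v_j$ and nothing else. As $r_1$ vanishes at $t=0$, it is zero. The same argument applies to $r_2$.

\paragraph{The term $r_0$ is a polarisation.} For $k<n$, $E_k(c)$ is now a form of degree $k$ in $(\bu,\bv)$, and \eqref{rank} makes it multi-affine. The constant term of $r_0$, namely $(-1)^n(\alpha^2+\beta^2)$, is multi-affine too. Thus $r_0=[R]$ for a form $R(t,u,v)$.

\paragraph{The form $R$ is $R_n$.} Take all $u_i=u>0$ and all $v_j=v>0$, with either sign of $\alpha\beta$. Lemma \ref{lem:HV} gives $A^2=u$ and $B^2=v$, so the eigenvalues of $(A+B)^2$ lie between $(\sqrt u-\sqrt v)^2$ and $(\sqrt u+\sqrt v)^2$. Write
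\[
R=2(uv)^{n/2}\,\chi\Big(\frac{t-u-v}{2\sqrt{uv}}\Big)\,.
\]
Then $\chi$ has the same leading coefficient as $T_n$, and both $\chi-1$ and $\chi+1$ have all their roots in $[-1,1]$. Let $z_0=1$ and $z_n=-1$, and let $z_1\geq\dots\geq z_{n-1}$ be the critical points of $\chi$. The location of the roots of $\chi-(-1)^l$ gives $(-1)^l\chi(z_l)\geq1$. In particular the $z_l$ are distinct, and $(-1)^l(\chi-T_n)(z_l)\geq0$. The $n$-th divided difference of $\chi-T_n$ at the $z_l$ is a combination of these $n+1$ numbers with positive coefficients. It is zero because $\deg(\chi-T_n)<n$. So they all vanish, $\chi=T_n$ and $R=R_n$. This proves point 4.

\begin{remark}
For $n\geq3$, averaging $E_1,\dots,E_{n-1},\Pf$ over $\mathrm{SO}(2n)$ does not preserve real spectra. For $a=b=(1,0,\dots,0)$, view $A$ and $B$ as $2$-forms. Then $E_2(A+B)=\|A\wedge B\|^2$, with Haar average $\binom{2n-2}2/\binom{2n}2$. This differs from the value $(n-2)/n$ given by \eqref{D}, so point 4 applies.
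\end{remark}

\section{Lie algebras with two root lengths}\label{sec:BFG}

\subsection{Types $B$ and $C$}

Here $W$ contains all sign changes, and spectra correspond to the polynomials $\prod_i(t-a_i^2)$. For $m=n-1$, the rule \eqref{B} produces $[R_n]$. It is a convolution by Proposition \ref{prop:real} with $\theta=0$. It is commutative and associative, since $E_n$ is additive and the other $E_k$ combine as in \eqref{D}.

Conversely, let $\circ$ be a convolution. By \eqref{rank}, $E_k(a\circ b)=\sum_{i+j=k}g_{ij}E_i(a)E_j(b)$ for some constants $g_{ij}$. Let $R(t,u,v)$ be the characteristic polynomial on constant lists. Apply Lemma \ref{lem:HV} to $a=b=(1,\dots,1)$. Since $A^2=B^2=1$, we have $(\lambda A+\mu B)^2=\lambda^2+\mu^2+\lambda\mu(AB+BA)$. Hence
\[
R=\prod_{l=1}^n\big(t-u-v-2z_l\sqrt{uv}\big)
\]
for some real numbers $z_l$. As $R$ is a polynomial in $u$ and $v$, the odd elementary symmetric functions of the $z_l$ vanish. With $\nu=2\sum_lz_l^2\geq0$, this gives
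\[
R=(t-u-v)^n-\nu\,uv\,(t-u-v)^{n-2}+\mathrm O(u^2v^2)\,.
\]
Reading off the terms linear in $v$ or in $u$, we find
\[
g_{i1}=g_{1i}=\frac{n-i}n\Big(1-\frac im\Big)=\gamma^n_{i1}\gamma^m_{i1}\,,\qquad m=\frac{n(n-1)}\nu\in(0,\infty]\,.
\]
When $a$ has $n-1$ non-zero coordinates and $b$ has one, $E_n(a\circ b)\geq0$ forces $g_{n-1,1}\geq0$, that is $m\geq n-1$.

Associativity gives $g_{1j}\,g_{i,j+1}=g_{i1}\,g_{i+1,j}$ for $i,j\geq1$ and $i+j<n$. In this range $g_{1j}\neq0$, so all the $g_{ij}$ are determined by induction on $j$. The numbers $\gamma^n_{ij}\gamma^m_{ij}$ obey the same recursion. This proves point 5.

\subsection{Type $G_2$}

Identify $\tt$ with $\C$. The invariants are generated by $f_2=|z|^2$ and $f_6=\mathrm{Re}\,z^6$, and real spectra fill the region $|f_6|\leq f_2^3$. This region is closed under addition, so declaring $f_2$ and $f_6$ additive defines a convolution.

\subsection{Type $F_4$}

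\paragraph{Invariants.} The long roots are $\pm a_i\pm a_j$, and the short ones are $\pm a_i$ and $\frac12(\pm a_1\pm a_2\pm a_3\pm a_4)$. With $E_k$ and $\alpha$ as for $\mathfrak{so}(8)$, put
\[
q=E_1\,,\qquad\delta=E_2-\tfrac14q^2\,,\qquad p=\tfrac13q\delta-2E_3\,,
\]
\[
\Pi(s)=\big(s-\tfrac23\delta\big)\big((s+\tfrac13\delta)^2-4\alpha^2\big)=s^3-gs-h\,.
\]
The sum of the sixth powers of the positive long roots is $9q^3+36p$, so $p$ is invariant. The differences of the roots of $\Pi$ are $4\alpha$ and $\delta\pm2\alpha$. Up to sign, they are four times the products of the three orthogonal frames of short roots, which $W$ permutes. So $g$ and $h^2$ are invariant. So is $h$, as it is fixed by a long and a short reflection. The invariants $q,p,g,h$ are algebraically independent and have degrees $2,6,8,12$. They therefore generate all invariants.

Put $\ell(s)=qs+p$ and $\Psi=4\Pi-\ell^2$. Expanding shows that $\Psi/4$ is the resolvent cubic of $\prod_i(t-u_i)$ in the variable $s+\delta/3$. Its roots are
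\[
s_1=u_1u_2+u_3u_4-\tfrac\delta3\,,\qquad s_2=u_1u_3+u_2u_4-\tfrac\delta3\,,\qquad s_3=u_1u_4+u_2u_3-\tfrac\delta3\,.
\]
Up to constants, the discriminants of $\Pi$ and $\Psi$ are thus the squares of the products of the short and of the long positive roots. A spectrum is \emph{regular} when both are non-zero.

\begin{proposition}\label{prop:F4}
Declaring $q$, $p+q^3/36$, $g$ and $h$ additive defines a convolution on the compact Lie algebra of type $F_4$.
\end{proposition}

The proof follows two test points, which are extrema of $\phi=\ell-2\sqrt\Pi$.

\begin{lemma}\label{lem:test}
For a regular real spectrum there are points $s_-\leq q^2/12\leq s_+$, both larger than all roots of $\Pi$, such that $\phi(s_-)<0<\phi(s_+)$ and $\Pi'(s_+)=q\sqrt{\Pi(s_+)}$.
\end{lemma}

\begin{proof}
Order $u_1>u_2>u_3>u_4$, so that $s_1>s_2>s_3$. We have $u_1u_4+u_2u_3\geq2|\alpha|$ and
\[
u_1u_4+u_2u_3-\delta=\tfrac14(u_1+u_4-u_2-u_3)^2\,.
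\]
So $s_3$ is at least the largest root $s_0$ of $\Pi$. Also
\[
\ell(s_2)=(u_1u_3-u_2u_4)(u_1+u_3-u_2-u_4)>0\,,
\]
and $\ell$ is increasing. The sign of $\Psi$ then shows that $\phi$ is negative on $(s_3,s_2)$, positive on $(s_2,s_1)$, and zero at $s_2$ and $s_1$.

Let $s_+$ maximise $\phi$ on $[s_2,s_1]$, and let $s_-$ minimise it on $[s_0,s_2]$. Both are interior points, since $s_0$ is a simple root of $\Pi$ and so $\phi'(s_0)=-\infty$. At a critical point we have $\Pi'=q\sqrt\Pi$, hence $\phi''=(q^2/2-6s)/\sqrt\Pi$. The signs of $\phi''$ at $s_\pm$ give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F4}]
Let $a,b$ be regular real spectra. We mark the data of $b$ with a tilde, and those of the result with a subscript $c$. We claim that $\Pi_c$ and $\Psi_c$ each have three distinct real roots.

The claim suffices. The regular real spectra form an open and closed subset of the complement of the discriminant in the space $\R^4$ of values of $(q,p,g,h)$. Applying the claim to $a$ and $\tau b$ for $0<\tau\le1$ gives a path in this complement from $a$ to $c$, so $c$ is real. Singular $a,b$ follow by continuity.

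For $\Pi_c$ the claim is clear, since the condition $|h|<2(g/3)^{3/2}$ is stable under addition. For $\Psi_c$, let $x_i$ be the differences between $s$ and the roots of $\Pi$, and define $\tilde x_i$ likewise from $\tilde s$ and $\tilde\Pi$. Since the roots of each cubic sum to zero, for every $\theta$ we have
\begin{align}
\Pi_c(s+\tilde s+\theta)&=\frac16\sum_{\sigma\in S_3}\prod_{i=1}^3\big(x_i+\tilde x_{\sigma(i)}+\theta\big)\,,\label{Pic}\\
\ell_c(s+\tilde s+\theta)&=\ell(s)+\tilde\ell(\tilde s)+q\Big(\tilde s-\frac{\tilde q^2}{12}\Big)+\tilde q\Big(s-\frac{q^2}{12}\Big)+(q+\tilde q)\theta\,.\label{lc}
\end{align}

\emph{The lower test point.} Take $s=s_-$, $\tilde s=\tilde s_-$ and put $\sigma_-=s+\tilde s$. All $x_i,\tilde x_i$ are positive, so $\Pi_c>0$ on $[\sigma_-,\infty)$. Expand each product in \eqref{Pic} at $\theta=0$ and apply the arithmetic-geometric mean inequality to its six mixed terms. This gives
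\[
\sqrt{\Pi_c(\sigma_-)}\geq\sqrt{\Pi(s)}+\sqrt{\tilde\Pi(\tilde s)}\,.
\]
With \eqref{lc} and Lemma \ref{lem:test}, we obtain $\ell_c(\sigma_-)<2\sqrt{\Pi_c(\sigma_-)}$.

\emph{The upper test point.} Take $s=s_+$, $\tilde s=\tilde s_+$ and $\theta=q\tilde q/6$, and put $\sigma_+=s+\tilde s+\theta>\sigma_-$. Write $r=\sqrt{\Pi(s)}$ and $s=q^2(1+z)/12$, so that $z\geq0$, and define $\tilde r,\tilde z$ likewise. By \eqref{lc},
\[
\ell_c(\sigma_+)>2(r+\tilde r+L)\,,\qquad L=\frac{q\tilde q}{24}\big(q(2+z)+\tilde q(2+\tilde z)\big)\,.
\]
The elementary symmetric functions of the $x_i$ are $3s$, $qr$ and $r^2$. Hence \eqref{Pic} becomes
\[
\Pi_c(\sigma_+)=r^2+\tilde r^2+r\,q(\tilde s+\theta)+\tilde r\,\tilde q(s+\theta)+M\,,\qquad M=6\theta s\tilde s+3\theta^2(s+\tilde s)+\theta^3\,.
\]
Direct substitution gives
\[
2L-q(\tilde s+\theta)=\frac{q\tilde q}{12}(qz+\tilde q)\geq0\,,\qquad L^2-M=\frac{q^2\tilde q^2}{144}\Big(\frac{(qz-\tilde q\tilde z)^2}4+\frac{q\tilde q}3\Big)\geq0\,,
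\]
and symmetrically $2L\geq\tilde q(s+\theta)$. Therefore $\Pi_c(\sigma_+)\leq(r+\tilde r+L)^2$. It follows that $\Psi_c(\sigma_+)<0$ and $\ell_c(\sigma_+)>0$.

\emph{Conclusion.} If $\ell_c(\sigma_-)\geq0$, then $\Psi_c(\sigma_-)>0$. Otherwise $\ell_c$ vanishes at a point of $(\sigma_-,\sigma_+)$, where $\Psi_c=4\Pi_c>0$. In both cases the cubic $\Psi_c$, whose leading coefficient is positive, takes a positive value to the left of a negative one. It has three distinct real roots.
\end{proof}

The convolutions for $G_2$ and $F_4$ are commutative and associative, being additive in suitable generators. For $\mathfrak{su}(N)$ we restrict $\boxplus_N$ to traceless spectra. For a general compact Lie algebra we work factor by factor and add the central components. This proves point 6 and completes the proof of Theorem \ref{main}.

\section{Discussion}\label{sec:disc}

\subsection{Type $E$}

In the simply-laced classical types, reality leaves no freedom and yet a convolution exists. This suggests that $E_6$, $E_7$ and $E_8$ each carry exactly one convolution, but we have proven neither existence nor uniqueness. By analogy with \cite{GoM}, a natural candidate is the limit of the Dunkl translation as the multiplicity tends to infinity. Our reality proofs depend on the type, and a uniform argument would probably be needed there.

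\subsection{Horn's inequalities and other representations}

By Lemma \ref{lem:HV}, every convolution satisfies the Hermitian Horn inequalities in every finite-dimensional representation of $\mathfrak g$. For $\mathfrak u(N)$ this says that $a\circ b$ lies in the sum of the two orbits, so the second requirement of Lacroix and Zuber follows from the first. We have not examined the corresponding statement for the adjoint orbits of the other groups, nor the non-integer values of $m$ in \eqref{B}.

Definition \ref{def} involves only $\tt$ and $W$. Theorem \ref{main} therefore applies equally to the isotropy representation of any symmetric space with one of these Weyl groups. For instance, \eqref{D} is the only convolution for real $n\times n$ matrices under $\mathrm{SO}(n)\times\mathrm{SO}(n)$, with the determinant in place of the Pfaffian. Proposition \ref{prop:real} also allows complex determinants $\alpha,\beta$, through $\theta=2(-1)^n\mathrm{Re}(\alpha\bar\beta)$. This gives a convolution for $\mathrm{SU}(n)\times\mathrm{SU}(n)$ acting on complex matrices. It is natural to ask which other representations of compact groups admit one.

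\end{document}
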